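\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{construct}[defn]{Construction}
\newtheorem{notation}[defn]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[defn]{Remark}

\newcommand{\PS}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\II}{\mathrm{II}}
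\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rk}

\begin{document}

\title{Type II Degenerations of K3 Surfaces of Every Degree and Their Projective Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Type II degenerations of K3 surfaces of arbitrary degree $2d$. We determine exactly when such a degeneration has a semi-log-canonical limit with trivial dualizing sheaf which the primitive polarization embeds in $\PS^{d+1}$, and exactly when it has a projectively normal one whose ideal is generated by quadrics. The answer is Saint-Donat's criterion, applied to the limit mixed Hodge structure, except over three Baily--Borel boundary components: one in degree 4 and two in degree 8. We also index the Type II boundary components in every degree by concave piecewise linear functions, from which we read off the stable models of Tyurin degenerations.
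\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}

A Type II degeneration of K3 surfaces of degree $2d$ consists of a Kulikov model $X\to\Delta$ over the unit disc, whose central fiber is a chain of surfaces glued along copies of an elliptic curve $E$, and a line bundle $L$ on $X$ such that $L_t$ is primitive and nef with $L_t^2=2d$ for $t\neq0$. When the chain has two members one speaks of a Tyurin degeneration. Each Type II degeneration lies over a boundary curve of the Baily--Borel compactification $\overline{\mathcal F_{2d}}$. These curves are the Type II boundary components.

In degree 4 there are nine components \cite{Sca87}. Jones \cite{Jon25} constructed a Tyurin degeneration over each of them and computed the stable models. Eight of these degenerations are resolutions of families of quartic surfaces. The ninth component, labelled $D_{17}$, is not reached by any semi-log-canonical (slc) quartic.

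This suggests several questions. In degree $2d$, which components are reached by an slc surface in $\PS^{d+1}$? Is $D_{17}$ the first of many exceptions? Which individual degenerations have such a limit, and what are its equations? The number of components grows rapidly with $d$, so these questions cannot be answered one component at a time.

\subsection{Description of the Results}

By a \emph{stable limit} of $(X,L)$ we mean the polarized central fiber $(Y,\cO_Y(1))$ of the stable model of any nef model of $(X,L)$, possibly after a finite base change. These are exactly the flat polarized limits which are slc with $\omega_Y\simeq\cO_Y$ (Section \ref{sect:background}). One degeneration usually has many of them.

Put $h=c_1(L_t)$, and let $\Pic_\infty\subset H^2(X_t,\Z)$ be the lattice of integral $(1,1)$-classes of the limit mixed Hodge structure. We call a class $x$
\begin{itemize}
\item \emph{hyperelliptic} if $x^2=0$ and $x\cdot h=2$;
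\item \emph{trigonal} if $x^2=0$ and $x\cdot h=3$;
\item \emph{quintic} if $d=5$, $x^2=2$ and $x\cdot h=5$.
\end{itemize}
We do not ask $x$ to be primitive, so the first kind includes the unigonal case. Saint-Donat \cite{SD74} proved that for $d\geq2$ a polarized K3 surface is embedded in $\PS^{d+1}$ if and only if it has no hyperelliptic divisor class. For $d\geq4$ it is embedded with ideal generated by quadrics if and only if it has no divisor class of any of the three kinds. Our main result is that both statements persist at the Type II boundary, apart from the three components of Table \ref{tab:exceptions}.

\begin{mainthm}\label{thm:embedding}
Let $(X,L)$ be a Type II degeneration of K3 surfaces of degree $2d$.
\begin{enumerate}[(a)]
\item Let $d\geq2$. There is a stable limit with $\cO_Y(1)$ very ample if and only if $\Pic_\infty$ contains no hyperelliptic class and $X$ does not lie over $\B_1$.
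\item Let $d\geq4$. There is a stable limit which is a projectively normal surface in $\PS^{d+1}$ with ideal generated by quadrics if and only if $\Pic_\infty$ contains no hyperelliptic, trigonal or quintic class and $X$ lies over neither $\B_2$ nor $\B_3$.
\end{enumerate}
When a limit as in (a) or (b) exists, one can be found without base change which is arithmetically Gorenstein in $\PS^{d+1}$ and has at most two components.
\end{mainthm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|l|}
\hline
 & \textbf{Degree} & \textbf{A stable limit} & \textbf{Profile}\\ \hline
$\B_1$ & 4 & $(\PS^2,\cO(2))$ folded along $E$ & $6+9s$ on $[-\frac23,0]$\\ \hline
$\B_2$ & 8 & $(\F_1,-K)$ folded along $E$ & $8+8s$ on $[-1,0]$, odd\\ \hline
$\B_3$ & 8 & Veronese surface $\cup_E$ quartic scroll & $\min(6+9s,6-8s)$ on $[-\frac23,\frac12]$, even\\ \hline
\end{tabular}
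\medskip
\caption{The exceptional components; $\B_1$ is $D_{17}$. To fold a surface along $E$ is to glue $E$ to itself by a double cover $E\to\PS^1$.}\label{tab:exceptions}
\end{table}

No assumption is made on the periods of $X$ or on the number of components of $X_0$. The last column of the table, which serves as the definition of the $\B_i$, refers to the following classification.

\begin{defn}\label{def:profile}
A \emph{profile of area $d$} is a continuous concave piecewise linear function $\delta\colon[s_-,s_+]\to\R_{\geq0}$ with $\int\delta=d$, whose slopes are integers in $[-9,9]$ and whose break points are integers. At each endpoint $s$, put $c=\delta(s)/2$ and let $k$ be the slope in the inward direction. We require the following.
\begin{itemize}
\item If $k=9$, then $s\in\frac13\Z$ and $c=0$.
\item If $k=8$, then $s\in\frac12\Z$ and the endpoint carries a label: either \emph{odd}, with $c-s\in\Z$, or \emph{even}, with $c\in\Z$.
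\item If $k\leq7$, then $s,c\in\Z$.
\end{itemize}
Profiles related by a substitution $s\mapsto\pm s+n$ with $n\in\Z$ are \emph{equivalent}.
\end{defn}

\begin{mainthm}\label{thm:models}
For every $d\geq1$, the Type II boundary components of $\overline{\mathcal F_{2d}}$ are in bijection with the equivalence classes of profiles of area $d$. Let $(X,L)$ be a Tyurin degeneration with $X_0=V\cup V'$ and $L$ nef. The profile of its boundary component has a representative $\delta$ with the following properties. For $s\in\Q$, the class $L+sV'$ is nef on some Kulikov model bimeromorphic to $X$ if and only if $s\in[s_-,s_+]$, and the central fiber $Y_s$ of its stable model is then as follows.
\begin{enumerate}[(i)]
\item If $s_-<s<s_+$, then $Y_s$ consists of two rational surfaces with Du Val singularities, glued along an anticanonical elliptic curve of degree $\delta(s)$. Their degrees are $2\int_{s_-}^s\delta$ and $2\int_s^{s_+}\delta$, and they have $K^2=\delta'(s-0)$ and $K^2=-\delta'(s+0)$.
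\item If $s$ is an endpoint with $c=0$, then $Y_s$ is a normal rational surface with one simple elliptic singularity, of degree $k$, and otherwise Du Val singularities.
\item If $s$ is an endpoint with $c>0$, then $Y_s$ is a rational surface with Du Val singularities and $K^2=-k$, folded along an anticanonical elliptic curve. Its double curve has degree $c$.
\end{enumerate}
\end{mainthm}

The walls between the models are thus the break points of $\delta$, and there are at most 19 chambers in any degree. For $d=2$ we recover the walls of \cite[Figure 1]{Jon25}.

Profiles are easily listed by hand. Record the values of $\delta$ at the integers, and append $\pp$ or $\ff$ for a non-integral endpoint with $k=9$ or $k=8$ respectively. The value $v$ next to $\pp$ is 3 or 6, and the value $v$ next to $\ff$ is at least 4. In both cases the extra piece has area $(v-2)/2$. This gives Table \ref{tab:profiles}.

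\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|p{10.6cm}|}
\hline
\textbf{Degree} & \textbf{Number} & \textbf{Profiles}\\ \hline
4 & 9 & $(\ff,4,\ff)$, $(\ff,6)$, $(\pp,6)^*$, $(0,4)$, $(2,2)$, $(0,3,\pp)$, $(0,2,0)$, $(0,1,2)$, $(0,1,1,0)$\\ \hline
6 & 10 & $(\ff,5,\ff)$, $(\ff,8)$, $(0,6)$, $(2,4)$, $(0,4,\ff)$, $(2,3,\pp)$, $(0,3,0)$, $(0,2,2)$, $(0,1,2,0)$, $(0,1,1,1,0)$\\ \hline
8 & 21 & $(\ff,6,\ff)$, $(\pp,6,\ff)^*$, $(\pp,6,\pp)$, $(\ff,10)$, $(0_{\rm odd},8)^*$, $(0_{\rm even},8)$, $(2,6)$, $(4,4)$, $(0,5,\ff)$, $(2,4,\ff)$, $(4,3,\pp)$, $(\pp,3,3,\pp)$, $(0,4,0)$, $(0,3,2)$, $(0,2,4)$, $(2,2,2)$, $(0,2,3,\pp)$, $(0,2,2,0)$, $(0,1,2,2)$, $(0,1,2,1,0)$, $(0,1,1,1,1,0)$\\ \hline
\end{tabular}
\medskip
\caption{The Type II boundary components in low degree. The exceptional ones are starred.}\label{tab:profiles}
\end{table}

\begin{maincor}\label{cor:components}
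If $2d\geq6$, then over every Type II boundary component of $\overline{\mathcal F_{2d}}$ there is a Tyurin degeneration with a projectively normal slc limit in $\PS^{d+1}$. If $2d\geq10$, its ideal can be taken to be generated by quadrics. All 10 components in degree 6 are reached by slc complete intersections of type $(2,3)$, and exactly 19 of the 21 components in degree 8 are reached by slc complete intersections of type $(2,2,2)$.
\end{maincor}

\subsection{Relation to Previous Work}

The closest work is that of Jones \cite{Jon25}, whose Theorems 1 and 2 we extend from degree 4 to every degree. We take from it the method of twisting the polarization by a component of the central fiber and flopping at each wall. Its starting points are the singular quartics of Shah \cite{Sha81}, whereas we use no equations. The matching of Shah's quartics with boundary components, and the special role of $D_{17}$, are due to Laza and O'Grady \cite{LO18}.

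Degree 2 was treated by Friedman \cite{Fri84}, who also showed how to reduce to two components, and later by Thompson \cite{Tho14} and Laza \cite{Laz16}. Linear systems on anticanonical pairs are used in \cite{Laz16} much as we use them here. The boundary in degree 6 was determined by Sterk \cite{Ste95}, and GIT in degrees 6 and 8 was studied by Li and Tian \cite{LT13}. One component in each degree, $(\ff,d+2,\ff)$, is reached by the unions of two scrolls of Ciliberto, Lopez and Miranda \cite{CLM93}. For Tyurin degenerations with lattice polarizations, see \cite{DPT23,GT24,DJPT26}.

The link between concave piecewise linear functions and Vinberg's chamber of $\II_{1,17}$ is not ours. It appears in Odaka's density invariant of Type II degenerations \cite{Oda20}, which is related to the compactification of Alexeev, Brunyate and Engel \cite{ABE22}. Theorem \ref{thm:models} gives an integral form of it in terms of nef models. The plan of the proof of Theorem \ref{thm:embedding}, restriction to a canonical curve, is Saint-Donat's. What has to be added is the choice of a suitable limit, and the proof that a pencil of low degree on that limit defines a limit Hodge class. The three exceptions are the cases in which this last step fails.

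\section{Background Material}\label{sect:background}

We work over $\C$ and shrink $\Delta$ freely. A \emph{Kulikov model} is a semistable degeneration $\pi\colon X\to\Delta$ of K3 surfaces with $\omega_X\simeq\cO_X$ whose central fiber has K\"ahler components. In Type II, $X_0=V_0\cup\dots\cup V_N$ is a chain with elliptic double curves $E_j=V_{j-1}\cap V_j$. The ends $V_0,V_N$ are rational, and the other components are ruled with the double curves as sections. The double locus is anticanonical in each component. A \emph{nef model} is a Kulikov model with a relatively nef extension of the polarization.

\begin{theorem}[{\cite{SB83}; see also \cite[\S2]{Laz16}}]\label{thm:SB}
A line bundle on a Kulikov model which is nef and big on $X_t$ for $t\neq0$ becomes nef after flops in $X_0$ and a twist by components of $X_0$. If $L$ is such a nef bundle, then $L^n$ is relatively base point free for all $n\gg0$, and $H^i(X_0,L_0^n)=0$ for $i,n>0$. The \emph{stable model} $\operatorname{Proj}\bigoplus_n\pi_*L^n$ has central fiber
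\[Y=\operatorname{Proj}R,\qquad R=\bigoplus_{n\geq0}H^0(X_0,L_0^n).\]
The surface $Y$ is slc with $\omega_Y\simeq\cO_Y$, and $L_0$ descends to an ample line bundle $\cO_Y(1)$.
\end{theorem}

As $H^1(X_0,\cO)=0$ too, the Leray spectral sequence and duality give $H^1(Y,\cO_Y(n))=0$ for all $n\in\Z$. Hence $R$ is Gorenstein with canonical module $R$. In degree $2d$ we have $\dim R_n=dn^2+2$ for $n>0$.

Conversely, let $\mathcal Y\to\Delta$ be a flat polarized degeneration of K3 surfaces with Du Val singularities, whose central fiber is slc with trivial dualizing sheaf. A general divisor in a large multiple of $\cO_{\mathcal Y}(1)$, with small coefficient, makes it a family of stable pairs. By the existence of divisor models and the uniqueness of stable extensions \cite[Theorem 2.11]{Laz16}, \cite[\S3]{AE23}, a base change of $\mathcal Y$ is a contraction of a Kulikov model. Pulling back $\cO_{\mathcal Y}(1)$ gives a nef model, so $\mathcal Y_0$ is a stable limit.

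Let $I\subset H^2(X_t,\Z)$ be the primitive isotropic plane given by the weight filtration. We use the following facts from \cite{Fri84,FS86} and \cite[\S\S3, 4, 7]{AE23}. The restriction $H^2(X_0,\Z)\to H^2(X_t,\Z)$ has image $I^\perp$ and preserves intersection numbers. It identifies the numerically Cartier classes on $X_0$, modulo their radical, with $I^\perp/I\simeq\II_{1,17}$. The image of $\Pic(X_0)$ is $\Pic_\infty=I^\perp\cap F^1_{\lim}$. This lattice does not depend on the Kulikov model and is unchanged by base change. Over every Type II boundary component there are Tyurin degenerations with very general limit period, and for these $\Pic_\infty=\Z h$.

We also need a standard consequence of log deformation theory \cite{KN94,Ols04}.

\begin{lemma}\label{lem:smoothing}
Let $X_0$ be the central fiber of a Type II Kulikov model, and let $L_0,F_0\in\Pic(X_0)$ have nondegenerate intersection matrix. Then $X_0$ is the central fiber of a Kulikov model to which both bundles extend.
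\end{lemma}

\begin{proof}
The bundle $\Omega=\Omega^1_{X/\Delta}(\log X_0)|_{X_0}$ is self-dual and has $H^2(\Omega)=0$. So a log smooth deformation over $\C[t]/t^n$ lifts to $\C[t]/t^{n+1}$, and the liftings form a torsor under $H^1(\Omega^\vee)$. Changing the lifting by $\theta$ changes the obstruction to extending a line bundle $M$ by $\theta\cup c_1(M)\in H^2(\cO_{X_0})=\C$. This pairing of $H^1(\Omega^\vee)$ with $H^1(\Omega)$ is perfect by Serre duality. The classes $c_1(L_0),c_1(F_0)\in H^1(\Omega)$ are independent, because their products are the intersection numbers. Hence both obstructions can be cancelled at each order, which gives a formal smoothing with local equation $xy=t$. Now apply Artin approximation in the closed subspace of the Kuranishi space of $X_0$ over which both bundles extend.
\end{proof}

Three results on projective geometry will be used. The first is contained in \cite[Theorem III.1]{Har97}.

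\begin{theorem}[Harbourne]\label{thm:Harbourne}
Let $H$ be a nef divisor on a smooth rational surface with a smooth anticanonical elliptic curve $E$. If $H\cdot E\geq2$, then $|H|$ is base point free. If $H|_E\simeq\cO_E$, then either $|H|$ is base point free, or there is a curve $C$ with $C^2=0$, $C\cdot H=1$ and $\cO(C)|_E\simeq\cO_E$.
\end{theorem}

\begin{theorem}[Franciosi--Tenni \cite{FT14}]\label{thm:Noether}
Let $C$ be a nodal curve of arithmetic genus at least 3 which is irreducible, or has two components meeting in at least three points. Then its canonical ring is generated in degree one, unless there is a finite morphism $C\to\PS^1$ of degree two.
\end{theorem}

\begin{theorem}[Ghezzi \cite{Ghe10}]\label{thm:Ghezzi}
Let $\Gamma$ be a finite set of points spanning $\PS^r$ whose coordinate ring has graded Betti number $\beta_{r-1,r}\neq0$. Then $\Gamma$ lies on a rational normal curve, or on the union of two proper linear subspaces whose dimensions add up to $r$.
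\end{theorem}

Finally, if $F$ is nef and big on a smooth rational surface, then Kawamata--Viehweg vanishing gives
\begin{equation}\label{eq:KV}
h^1(K+F)=0,\qquad h^0(K+F)=p_a(F).
\end{equation}

\section{Explicit Descriptions of the Nef Models}\label{sect:sweeps}

In this section we attach a profile to a nef model $(X,L)$. Put $D_j=V_j+\dots+V_N$ for $1\leq j\leq N$. For $0<j<N$ let $m_j\geq0$ be the degree of $L$ on a general fiber of $V_j$, and put $m=\sum m_j$. We use two observations repeatedly.

First, a $(-1)$-curve in a component meets the double locus in one point and has normal bundle $\cO(-1)^{\oplus2}$ in $X$. Flopping it contracts it in its own component and blows up that point in the neighbouring one. If $L$ has degree zero on the curve, the restrictions of $L$ are pushed forward and pulled back respectively, so $L$ stays nef.

Second, suppose that $L$ is nef, $\epsilon>0$, and $(L+\epsilon D_j)|_{V_j}=L|_{V_j}-\epsilon E_j$ is nef. Then $L+\epsilon D_j$ is nef. Indeed, the only other restriction which changes is $L|_{V_{j-1}}+\epsilon E_j$. This could be negative only on $E_j$, which is also a curve in $V_j$.

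\subsection{Short Models}
We call $(X,L)$ \emph{short} if every middle component is a $\PS^1$-bundle with $m_j=0$. Tyurin degenerations are short.

\begin{lemma}\label{lem:short}
Every nef model can be made into a short nef model by flops of $L$-trivial $(-1)$-curves and twists by divisors $D_j$ with $j<N$. The model is nef at each stage, $(V_N,L|_{V_N})$ is unchanged, and there are exactly $m$ twists by $D_1$. If $m=0$ there are no twists.
\end{lemma}

\begin{proof}
Suppose that $m_j>0$. Flop $L$-trivial $(-1)$-curves of $V_j$ which meet $E_j$ into $V_{j-1}$ until none is left. We claim that $L|_{V_j}-E_j$ is now nef. Since $-E_j=K_{V_j}+E_{j+1}$, the cone theorem for $(V_j,E_{j+1})$ shows that it suffices to test rational curves $C$ with $E_j\cdot C>0$. Such a curve lies in a fiber, so $E_j\cdot C=1$. If $L\cdot C=0$, then $C$ is a proper component of a fiber with $K_{V_j}\cdot C<0$. It is then a $(-1)$-curve of the kind we removed. This proves the claim.

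Replace $L$ by the nef bundle $L+D_j$. This lowers $m_j$ by one, and raises $m_{j-1}$ by one if $j>1$. After $\sum jm_j$ such steps, $m$ of which have $j=1$, all the $m_j$ vanish. Finally, in a reducible fiber of $V_j$ the component meeting $E_j$ is an $L$-trivial $(-1)$-curve. Flopping such curves towards $V_0$ finitely many times makes the middle components minimal.
\end{proof}

For a short model write $V=V_0$ and $V'=V_N$. Contracting the rulings of the middle components gives a morphism $X_0\to Z=V\cup_EV'$. For $s\in\R$ put $L_s=L+s\sum D_j$; from now on the subscript on $L$ refers to this twist. The restriction of $L_s$ to $X_0$ is pulled back from $Z$, and on $V$ and $V'$ it equals
\[H_s=L|_V+sE,\qquad H'_s=L|_{V'}-sE.\]
Thus $L_s$ is nef if and only if $H_s$ and $H_s'$ are, and $H_s^2+H_s'^2=2d$. An $L_s$-trivial $(-1)$-curve in $V$ can be flopped into $V_1$. The other component of the resulting reducible fiber can be flopped into $V_2$, and so on. We call this sequence of $N$ flops a \emph{transfer}. It gives a short model in which the curve is contracted in $V$ and its point on $E$ is blown up in $V'$. It preserves the nefness of $L_s$.

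\subsection{Sweeps}

\begin{construct}\label{con:sweep}
Begin with a short nef model and $s=0$, and repeat the following.
\begin{enumerate}
\item If $V$ contains an $H_s$-trivial $(-1)$-curve, transfer it to $V'$.
\item If it does not, and $H_{s-1}=H_s+K_V$ is nef, replace $s$ by $s-1$.
\end{enumerate}
The bundle $L_s$ stays nef, by the argument of the second observation. The process stops, because (1) lowers the Picard rank of $V$ and $K_V$ is never nef.

At the end, $H_{s-1}$ is non-negative on all $(-1)$-curves but is not nef. By the cone theorem $V$ is $\PS^2$ or $\F_e$, and $e\leq2$ because $E$ is irreducible. Let $s_-\in(s-1,s]$ be minimal such that $H_{s_-}$ is nef. Then $H_{s_-}=0$ on $\PS^2$, and $H_{s_-}=cf$ on $\F_e$, where $f$ is a fiber class and $c\geq0$.

Now return to the initial model and do the same for increasing $s$, with the roles of $V$ and $V'$ exchanged, to obtain $s_+$. Read from left to right, the result is a sequence of short models on which $L_s$ is nef over consecutive closed intervals, possibly points, covering $[s_-,s_+]$. Consecutive models differ by a transfer at an integer value of $s$. We call this sequence a \emph{sweep}. We put $\delta(s)=H_s\cdot E$, computed on a model whose interval contains $s$.
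\end{construct}

\begin{lemma}\label{lem:profile}
The function $\delta$ is a profile of area $d$. Here an endpoint with $k=8$ is labelled odd if the component which collapses there is $\F_1$ on the adjacent interval, and even otherwise. Moreover $\delta'=K_V^2$ and $H_s^2=2\int_{s_-}^s\delta$.
\end{lemma}

\begin{proof}
A transfer at $s$ changes neither $H_s\cdot E$ nor $H_s^2$. On a fixed model their derivatives are $K_V^2$ and $2\delta(s)$. Along the sweep $K_V^2=-K_{V'}^2$ decreases in steps of one, from 8 or 9 to $-8$ or $-9$. So $\delta$ is concave with the required slopes and break points. Since $H_{s_-}^2=0$ and $H_{s_+}^2=2d$, its area is $d$.

Consider the endpoint $s_-$. If $k\leq7$, then a transfer takes place at $s_-$. So $s_-\in\Z$, and $c\in\Z$ because $H_{s_-}$ is integral. If $k=9$, then $H_s$ has degree $3(s-s_-)$ on $\PS^2$. If $k=8$, then $H_s=cf-(s-s_-)K$ on $\F_e$. In the last two cases, the conditions of Definition \ref{def:profile} express that $H_0$ is an integral class.
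\end{proof}

\begin{rk}\label{rk:long}
If the short model comes from a nef model $(X,L)$ by Lemma \ref{lem:short}, we may begin the leftward process by undoing, in reverse order, the blowups and twists performed on $V_0$. We obtain a sweep with $[-m,0]\subset[s_-,s_+]$. In it the original $(V_0,L|_{V_0})$ occurs as $(V,H_{-m})$, and $(V_N,L|_{V_N})$ occurs as $(V',H_0')$.
\end{rk}

\begin{notation}\label{not:W}
Fix a rational number $s\in(s_-,s_+]$. Let $W$ be the surface $V$ of the model just to the left of $s$. Let $W'$ be the surface $V'$ of the model just to the right of $s$, or of the last model if $s=s_+$. Write $H$ and $H'$ for $H_s$ and $H_s'$ on these surfaces. On each model whose interval contains $s$, the class $L_s|_{X_0}$ is pulled back under a contraction $X_0\to W\cup_EW'$.
\end{notation}

\begin{lemma}\label{lem:stable}
The class $H$ is nef and big, and every $H$-trivial curve other than $E$ is a $(-2)$-curve disjoint from $E$. The central fiber $Y_s$ of the stable model of $L_s$ is as described in Theorem \ref{thm:models}(i)--(iii).
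\end{lemma}

\begin{proof}
Bigness follows from Lemma \ref{lem:profile}. As $H+\epsilon K_W$ is nef for small $\epsilon>0$, an $H$-trivial curve $C\neq E$ has $E\cdot C=0$. It also has $C^2<0$, so it is a $(-2)$-curve.

After clearing denominators, the section ring of $L_s|_{X_0}$ is the fiber product of section rings
\[R=R(W,H)\times_{R(E,H|_E)}R(W',H').\]
The map $R(W,H)\to R(E,H|_E)$ is onto by \eqref{eq:KV}. Put $\overline W=\operatorname{Proj}R(W,H)$. If $s<s_+$, then $\delta(s)>0$ and the same statements hold on $W'$, so $Y_s=\overline W\cup_E\overline{W'}$. If $s=s_+$ and $c=0$, then $H'=0$ and $H|_E$ is trivial. In this case $Y_s=\overline W$, and the curve $E$, with $E^2=-k$, is contracted. If $s=s_+$ and $c>0$, then $H'=cf'$ for a ruling of $W'$, which restricts to a double cover $g\colon E\to\PS^1$. Then $R(W',H')=R(\PS^1,\cO(c))$, so $Y_s$ is $\overline W$ folded by $g$. The endpoint $s_-$ is symmetric.
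\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $s\in(s_-,s_+]$ be an integer. If $s-1\geq s_-$, then $H+K_W=H_{s-1}$ is nef on $W$. Otherwise $(W,H)$ is $(\PS^2,\cO(1))$, or $(\PS^2,\cO(2))$, or $\F_e$ with $H\cdot f=1$. In these three cases $s-s_-$ is $\frac13$, $\frac23$, $\frac12$, and $\delta(s)$ is $3$, $6$, $H^2+2\geq4$ respectively.
\end{lemma}

\begin{proof}
No transfer takes place strictly between $s-1$ and $s$. This proves the first claim. If $s-1<s_-$, it shows that $W$ is the first surface of the sweep, and the formulas in the proof of Lemma \ref{lem:profile} apply.
\end{proof}

\section{The Classification of Models}\label{sect:classification}

We now show that the profile is a complete invariant of the boundary component. The first lemma is well known; compare \cite[\S5]{Sca87}.

\begin{lemma}\label{lem:cusps}
Taking the image $\bar h$ of $h$ in $I^\perp/I$ gives a bijection from the Type II boundary components of $\overline{\mathcal F_{2d}}$ to the $O(\II_{1,17})$-orbits of vectors of square $2d$, primitive or not.
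\end{lemma}

\begin{proof}
The components correspond to the isometry classes of pairs $(h,I)$ in the K3 lattice, where $h$ is primitive of square $2d$ and $I\subset h^\perp$ is an oriented primitive isotropic plane. All such planes in the K3 lattice are equivalent, so fix one and split the lattice as $(I\oplus I^*)\oplus\II_{1,17}$. The stabilizer of $I$ contains $\operatorname{SL}(I)\times O(\II_{1,17})$. It also contains the Eichler transformations, which act on $I^\perp=I\oplus\II_{1,17}$ by $(v,x)\mapsto(v+(x\cdot y)w,x)$ for $w\in I$ and $y\in\II_{1,17}$.

Suppose that $\bar h$ is $\kappa$ times a primitive vector. Then $h=(v,\bar h)$ is primitive if and only if $v$ has order $\kappa$ in $I/\kappa I$. The Eichler transformations move $v$ through its class modulo $\kappa I$, and $\operatorname{SL}(I)$ is transitive on the classes of order $\kappa$. So each orbit of $\bar h$ comes from exactly one orbit of $h$.
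\end{proof}

Let $l,l',e_1,\dots,e_{18}$ be an orthogonal basis of a lattice, with $l^2=l'^2=1$ and $e_i^2=-1$. The vector $\xi=-3l+3l'+\sum e_i$ is primitive, isotropic and characteristic, so $\xi^\perp/\Z\xi\simeq\II_{1,17}$. The roots
\[l-e_1-e_2-e_3,\qquad e_i-e_{i+1}\ \ (1\leq i\leq17),\qquad l'+e_{16}+e_{17}+e_{18}\]
have the same Gram matrix as the nineteen simple roots found by Vinberg, which generate $\II_{1,17}$ (\cite{Vin75}, \cite[Chapter 27]{CS99}). They are therefore the image of those roots under an isometry. By Vinberg's theorem, $O(\II_{1,17})$ is generated by $-1$, the Weyl group and the involution of the diagram. So each orbit of vectors of positive square meets the fundamental chamber in a single orbit of that involution.

In coordinates, each such orbit is represented by a vector $-al+bl'+\sum u_ie_i$ with
\begin{equation}\label{eq:chamber}
u_1\leq\dots\leq u_{18},\quad a\leq u_1+u_2+u_3,\quad b\geq u_{16}+u_{17}+u_{18},\quad 3(a+b)=\sum u_i.
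\end{equation}
The integers $(a,b,u_i)$ are unique up to the translation $(a,b,u_i)\mapsto(a+3,b+3,u_i+1)$ and the reflection $(a,b,u_i)\mapsto(-b,-a,-u_{19-i})$.

\begin{construct}\label{con:vector}
Let $\delta$ be a profile, with slope $+\infty$ to the left of $s_-$ and $-\infty$ to the right of $s_+$ by convention. For $1\leq i\leq18$, let $w_i$ be the point where the slope passes from $\geq10-i$ to $\leq9-i$. Put $u_i=w_i$ for $3\leq i\leq16$. Using the invariants $k,c$ of $s_-$, define
\[
\begin{array}{llll}
k=9: & u_2=w_2, & u_1=w_1, & a=3s_-;\\
k=8,\text{ even}: & u_2=2s_--w_2, & u_1=u_2-c, & a=2s_-+u_1;\\
\text{otherwise}: & u_2=w_2, & u_1=s_--c, & a=2s_-+u_1.
\end{array}
\]
Define $-b,-u_{18},-u_{17}$ by applying the same rule to $\delta(-s)$. Put $v_\delta=-al+bl'+\sum u_ie_i$.
\end{construct}

\begin{lemma}\label{lem:vector}
The vector $v_\delta$ is integral, satisfies \eqref{eq:chamber}, has square $2\int\delta$, and determines $\delta$. If $\delta$ comes from a sweep, then $v_\delta$ represents $\bar h$.
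\end{lemma}

\begin{proof}
For $2\leq i\leq17$, the point $w_i$ is a break point or an endpoint with $k\leq7$, so it is an integer. The same holds for $w_1$ in the first case of the construction. Integrality now follows from Definition \ref{def:profile}. In each case $u_1\leq u_2\leq w_2$ and $a-u_1-u_2\leq w_2\leq u_3$, which with the symmetric statements gives the inequalities in \eqref{eq:chamber}.

The first case is characterized by $a<3u_1$, and the second by $a>u_1+2u_2$. In each case the formulas can be solved for $s_-$, $c$, $w_1$ and $w_2$. So $v_\delta$ determines $\delta$ with its labels.

In the three cases, consider the class $cf-(s-s_-)K$ in the Picard lattice of $\PS^2$, $\F_0$ or $\F_1$ respectively, where $cf=0$ on $\PS^2$. For $2\leq i\leq9$, and also for $i=1$ in the first case, adjoin an exceptional class $\varepsilon_i$ when $s$ passes $w_i$, and subtract $(s-w_i)\varepsilon_i$. The computation of Lemma \ref{lem:profile} shows that, for $s\in[w_9,w_{10}]$, the resulting class has anticanonical degree $\delta(s)$ and square $2\int_{s_-}^s\delta$.

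Choose a basis with $K=-3l+\sum_{i\leq9}e_i$ as follows. In the first and third cases take $e_i=\varepsilon_i$, with $f=l-e_1$ in the third. In the second case let $f=l-e_1$, let $l-e_2$ be the other ruling, and let $\varepsilon_2=l-e_1-e_2$ and $e_i=\varepsilon_i$ for $i\geq3$. In each case substitution shows that the class is
\[(3s-a)l-\sum_{i\leq9}(s-u_i)e_i.\]
The symmetric construction from $s_+$, with $-e_{18},\dots,-e_{10}$ in place of $e_1,\dots,e_9$, gives the class $(b-3s)l'-\sum_{i\geq10}(s-u_i)e_i$. It has anticanonical degree $\delta(s)$ and square $2\int_s^{s_+}\delta$. The sum of the two classes is $v_\delta-s\xi$. Hence $v_\delta\cdot\xi=0$, which is the equation in \eqref{eq:chamber}, and $v_\delta^2=2\int\delta$.

Suppose that $\delta$ comes from a sweep. Then $w_i$ is the time of the transfer which lowers $K_V^2$ to $9-i$, so the two classes are $H_s$ and $H_s'$ on the model with $K_V^2=0$. Here $\F_2$ is numerically the same as $\F_0$. Also, the first rule agrees with the third when $w_1=s_-$ and $c=0$, and the second agrees with the third when $w_2=s_-$, so the choice of the first surface does not matter. On this model $\xi=(K_V,-K_{V'})$. Pulling back from $Z$ to $X_0$ gives an isometric embedding $\xi^\perp/\Z\xi\to I^\perp/I$ which takes $v_\delta$ to $\bar h$. It is an isomorphism, since both lattices are unimodular of rank 18.
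\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Construction \ref{con:vector} is compatible with translation and reflection. By Lemmas \ref{lem:cusps} and \ref{lem:vector}, it therefore gives an injection from equivalence classes of profiles of area $d$ to boundary components. The profile of any sweep of a degeneration is sent to the component of that degeneration. As every component has a degeneration over it, the map is a bijection.

For a Tyurin degeneration $L_s=L+sV'$. A sweep makes this nef for $s\in[s_-,s_+]$, and Lemma \ref{lem:stable} describes $Y_s$. Bimeromorphic Kulikov models are isomorphic in codimension one, so the section ring of $L_s$, and hence $Y_s$, does not depend on the model. If $s>s_+$, then on the last model of the sweep $H_s'$ is negative on a family of curves covering $V'$. So $V'$ is a fixed component of every multiple of $L_s$. By Theorem \ref{thm:SB}, $L_s$ is nef on no Kulikov model. The case $s<s_-$ is symmetric.
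\end{proof}

\begin{rk}
On the model with $K_V^2=0$, let $p_i\in E$ be the restriction of $e_i$ for $i\leq9$ and of $-e_i$ for $i\geq10$. Then $d$-semistability and the existence of $L$ give the relations $3l+3l'\sim\sum p_i$ and $al+bl'\sim\sum u_ip_i$ on $E$. The coefficients of the second relation determine the boundary component. This extends to every degree an observation made in \cite{Jon25} for degree 4.
\end{rk}

\section{Projective Embeddings}\label{sect:embeddings}

In this section we prove the existence statements of Theorem \ref{thm:embedding}. Let $d\geq2$, and fix a sweep of a Type II degeneration. For each integer $s\in[s_-,s_+]$ the surface $Y_s$ is a stable limit, obtained without base change. We keep Notation \ref{not:W}.

\subsection{The Choice of a Limit}

\begin{lemma}\label{lem:choice}
After exchanging $V$ and $V'$ if necessary, there is an integer $s$ of one of the following kinds.
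\begin{enumerate}[(A)]
\item $s_-<s<s_+$ and $\delta(s)\geq4$.
\item $s=s_+$, with $c=0$ and $k\leq3$.
\item Neither (A) nor (B) can be arranged, $s=s_+$ and $\delta(s)=2c>0$. If $s_-=s-1$, then also $\delta(s_-)\leq\delta(s)$.
\item $s_-<s<s_+$, $(W,H)=(\PS^2,\cO(1))$, $K_{W'}^2=0$ and $H'=l'+qE$. Here $q\geq1$, and $l'$ is the pullback of a line under a birational morphism $W'\to\PS^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that neither (A) nor (B) can be arranged. Suppose first that an endpoint, say $s_-$, is an integer with $c=0$, so that $k\geq4$. A linear piece of positive slope ends at an integer, so $s_-+1\leq s_+$ and $\delta(s_-+1)=k\geq4$. As (A) fails, $s_+=s_-+1$, and (C) holds. If there is an integral endpoint but none with $c=0$, then (C) holds at an integral endpoint where $\delta$ is largest.

Suppose that neither endpoint is an integer. Then $\delta\leq3$ at every integer. By Lemma \ref{lem:adjoint} and concavity, the profile is $(\pp,3,\dots,3,\pp)$. If its integers are $s,\dots,s+q$, then $d=3q+1$, so $q\geq1$. Since $H'=H'_{s+q}+qE$, case (D) holds.
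\end{proof}

We fix such an $s$ and put $Y=Y_s$. It has two components in cases (A) and (D), and is irreducible otherwise. Its singularities are Du Val points, normal crossings, pinch points, and in case (B) a simple elliptic point of degree $k\leq3$. In particular, every point of $Y$ has multiplicity at most 3.

\begin{lemma}\label{lem:caseC}
In case (C), put $M=H+K_W$. One of the following holds.
\begin{enumerate}[label=(C\arabic*)]
\item The boundary component is $\B_1$.
\item $W=\F_e$, $H\cdot f=1$ and $c=d+1$.
\item $M=0$ and $c=d$.
\item $M$ is nef and $M\cdot E\geq2$. If $M$ is not big, then $c\geq d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^2=2d$. If $s-1<s_-$, then Lemma \ref{lem:adjoint} gives (C1) or (C2). Otherwise $M=H_{s-1}$ is nef and $M\cdot E=\delta(s-1)$. If this number is zero, then $s_-=s-1$ and $M=0$.

Suppose that $\delta(s-1)=1$. The profile takes even values at integral endpoints, so $s_-\neq s-1$, and then $s_-\leq s-2$ by Lemma \ref{lem:adjoint}. Concavity gives $\delta(s-2)\leq2-\delta(s)\leq0$. So $s_-=s-2$ is an endpoint with $c=0$ and $k=1$, and (B) could be arranged. Hence $\delta(s-1)\neq1$.

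Finally, if $M$ is not big, then $s_-=s-1$ and $2d=\delta(s_-)+\delta(s)\leq4c$.
\end{proof}

\subsection{Pencils of Low Degree}
The next proposition is the source of the three exceptions. In case (B) we have $H\cdot E=0$ and $E^2=-k$, so the Hodge index theorem gives, for every class $F$ on $W$,
\begin{equation}\label{eq:Hodge}
F^2+\frac{(F\cdot E)^2}{k}\leq\frac{(F\cdot H)^2}{2d}.
\end{equation}

\begin{prop}\label{prop:pencil}
Let $\rho\colon Y\dashrightarrow\PS^1$ be a rational map which is non-constant on every component of degree greater than one. If $Y$ has a double curve, assume that $\rho$ is defined at its general point. Let $n$ be the degree of a general fiber of $\rho$. Suppose that either $n\leq2$ and the boundary component is not $\B_1$, or $n=3$, $d\geq4$ and the component is neither $\B_2$ nor $\B_3$. Then $\Pic_\infty$ contains a class $x$ with $x^2=0$ and $x\cdot h=n$.
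\end{prop}

\begin{proof}
On $W$ the map $\rho$ is given by a pencil without fixed components. Let $F$ be its class, which is nef, with $F=0$ if $\rho$ is constant on $W$. In cases (A) and (D) define $F'$ on $W'$ in the same way, and otherwise put $F'=0$. Then $n=F\cdot H+F'\cdot H'$.

It suffices to show that $F^2=F'^2=0$, and that $F\cdot E=0$ in case (B). Indeed, the pencils then have no base points, so $\rho$ induces a morphism $W\cup_EW'\to\PS^1$. In case (B) it is constant on $W'$. In case (C) it factors through the ruling of $W'$, because $\rho|_E$ factors through $g$. The pullback of $\cO(1)$ to $X_0$ has the required class.

Note that if $F\neq0$ and $\rho|_E$ is constant, then $F-E$ is effective. If $\rho|_E$ is not constant, then $F\cdot E\geq2$. The same holds for $F'$ in cases (A) and (D).

\smallskip
\emph{Case (A).} We have $H^2=2p_a(H)-2+\delta(s)\geq\delta(s)-2\geq2$, and likewise for $H'$. So $F$ and $F'$ are nonzero, and both have positive degree. As $H'\cdot E>n$, the class $F'-E$ is not effective, so $F'\cdot E\geq2$.

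By symmetry it is enough to exclude $F^2>0$. In that case the Hodge index theorem gives $(F\cdot H)^2\geq F^2H^2\geq2$. So $F\cdot H=2$, $F'\cdot H'=1$, $n=3$ and $d\geq4$. Since $(K_{W'}+H')\cdot F'<0$, equation \eqref{eq:KV} gives $p_a(H')=0$. Thus $H'^2=\delta(s)-2\leq H^2$, and $H^2\geq d\geq4$. Equality therefore holds in the Hodge index theorem, and
\[H=2F,\qquad H^2=H'^2=4,\qquad\delta(s)=6.\]
Now $(K_W+H)\cdot F=-1$, so neither $K_W+H$ nor $K_{W'}+H'$ is nef. The class $H$ is divisible by two and $H'$ is not. By Lemma \ref{lem:adjoint} the profile is $(\pp,6,\ff)$, which is $\B_3$, a contradiction.

\smallskip
\emph{Case (B).} By \eqref{eq:Hodge} we have $F^2+\frac13(F\cdot E)^2\leq\frac98$. The integers $F^2$ and $F\cdot E$ are non-negative and have the same parity, so both vanish.

\smallskip
\emph{Case (C).} Suppose that $F^2>0$. From $2dF^2\leq n^2$ we get $F^2=1$, and $(n,d)$ is $(2,2)$ or $(3,4)$. Also $F\cdot E=3-2p_a(F)$ is 1 or 3. We go through Lemma \ref{lem:caseC}. Case (C1) is excluded by hypothesis. In case (C2), the classes $H$ and $f$ form a basis of $\Pic(W)$, which is therefore even, a contradiction. In case (C3), $n=F\cdot E$ is odd, so $d=4$ and $K_W^2=8$. As $\Pic(W)$ is odd, $W=\F_1$ and the component is $\B_2$, a contradiction.

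In case (C4), we have $n=F\cdot M+F\cdot E$ and $F\cdot M\geq1$. So $F\cdot E=1$ and $p_a(F)=1$, and $F-E$ is effective by \eqref{eq:KV}. Hence
\[2\geq F\cdot M\geq E\cdot M\geq2,\qquad 3\geq F\cdot H\geq E\cdot H=2c.\]
It follows that $n=3$, $d=4$ and $\delta(s-1)=\delta(s)=2$. By concavity $\delta\leq2$ everywhere, so $s_-$ is an integer by Lemma \ref{lem:adjoint}. Since (B) cannot be arranged, $\delta(s_-)\neq0$. Thus the profile is $(2,2,2)$, and $H=f+2E$, where $f=H_{s_-}$ is nef and $f\cdot E=2$. But then $3=F\cdot H=F\cdot f+2\geq E\cdot f+2=4$, which is absurd.

\smallskip
\emph{Case (D).} We have $H'^2=2d-1>1$, so $F'\neq0$ and $F'\cdot l'\geq1$. If $\rho|_E$ were not constant, then $F\cdot H\geq1$ and $F'\cdot H'\geq1+2q$, giving $n\geq4$. So $F'\sim E+\Theta$ with $\Theta$ effective. As $H'\cdot E=3\geq n$, we get $F=0$ and $H'\cdot\Theta=0$. By Lemma \ref{lem:stable} applied to $W'$, the divisor $\Theta$ is disjoint from $E$. Hence $F'^2=\Theta^2\leq0$, as required.
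\end{proof}

\subsection{Projective Normality}

\begin{prop}\label{prop:normal}
Suppose that $\Pic_\infty$ contains no hyperelliptic class and the boundary component is not $\B_1$. Then the section ring $R$ of $Y$ is generated in degree one.
\end{prop}

\begin{proof}
Line bundles on $W$ and $W'$ with isomorphic restrictions to $E$ glue, and so define a class in $\Pic_\infty$. By hypothesis, no class of square zero in $\Pic_\infty$ has degree 1 or 2.

We first show that $R_1$ has no base points. In cases (A) and (D), $R_1$ surjects onto $H^0(W,H)$ and $H^0(W',H')$ by \eqref{eq:KV}, and Theorem \ref{thm:Harbourne} applies. In case (B) we have $R_1=H^0(W,H)$. A base point would give a curve $C$ as in Theorem \ref{thm:Harbourne}, and $(C,0)$ would be a class of square zero and degree 1.

In case (C), $R_1$ consists of the sections of $H$ whose restriction to $E$ lies in $g^*H^0(\PS^1,\cO(c))$, and it surjects onto that space. So there are no base points on $E$. In cases (C3) and (C4) the system $|M|=|H-E|$ is base point free, so there are none off $E$ either. In case (C2) we have $f|_E\not\simeq f'|_E$, since otherwise $(f,f')$ would be a class of square zero and degree 1. Hence $g$ embeds the length two scheme cut on $E$ by any fiber $\Phi\in|f|$. So $R_1$ surjects onto $H^0(\Phi\cap E,H)=H^0(\Phi,H)$, and has no base point on $\Phi$.

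Thus $R_1$ defines a finite morphism $\phi\colon Y\to\PS^{d+1}$. By Bertini's theorem, a general section $\sigma\in R_1$ vanishes on a nodal curve $C$ of arithmetic genus $d+1$. This curve is irreducible, or has two components meeting in $\delta(s)\geq3$ points. As $H^1(Y,\cO_Y(n))=0$ for all $n$, its canonical ring is $R/\sigma R$.

Suppose that $R$ is not generated in degree one. By Theorem \ref{thm:Noether}, every such $C$ is a double cover of $\PS^1$, so $\phi$ maps it two-to-one onto a rational normal curve of degree $d$. Hence $S=\phi(Y)$ is an irreducible surface of minimal degree, and $\phi$ has degree two. By \cite{EH87}, $S$ is the Veronese surface or a rational normal scroll, possibly a cone. In the first case $\cO_Y(1)$ is a square, so $h$ is not primitive. In the second, the ruling of $S$ gives a map $\rho$ as in Proposition \ref{prop:pencil} with $n=2$, and hence a hyperelliptic class. Both are contradictions.
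\end{proof}

\subsection{Generation by Quadrics}

\begin{lemma}\label{lem:threefold}
Let $d\geq4$ and suppose that $R$ is generated in degree one. The ideal of $Y\subset\PS^{d+1}$ is generated by quadrics and cubics. If it is not generated by quadrics, then $Y$ lies on an irreducible threefold $T$ of minimal degree $d-1$.
\end{lemma}

\begin{proof}
Put $r=d-1$. The ring $R$ is Gorenstein of codimension $r$, and its Betti numbers satisfy $\beta_{i,j}=\beta_{r-i,r+3-j}$. So $\beta_{1,j}=0$ for $j\geq4$, and $\beta_{1,3}=\beta_{r-1,r}$. Assume that this number is nonzero. A general linear section $\Gamma\subset\PS^r$ of $Y$ consists of $2r+2$ points and has the same Betti numbers, so Theorem \ref{thm:Ghezzi} applies to it.

We claim that $\Gamma$ does not lie in $\Pi_1\cup\Pi_2$, where the $\Pi_i$ are proper subspaces with $\dim\Pi_1+\dim\Pi_2=r$. In cases (B), (C) and (D), the surface $Y$ has a component of degree at least $2r+1$ which spans $\PS^{d+1}$. Its points in $\Gamma$ are in linearly general position \cite[Chapter III]{ACGH85}, so at most $r+2<2r+1$ of them lie in $\Pi_1\cup\Pi_2$.

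In case (A), fix a general hyperplane section $C_0\cup C_1$ of $Y$, and let $\Gamma=\Gamma_0\sqcup\Gamma_1$ vary among its hyperplane sections. The monodromy group surjects onto the symmetric group of each $\Gamma_i$ \cite[Chapter III]{ACGH85}. Neither $C_i$ is a line, so their duals are distinct irreducible hypersurfaces. A loop around a general hyperplane tangent to $C_i$ thus acts as a transposition on $\Gamma_i$ and trivially on $\Gamma_{1-i}$. Hence the monodromy group is the product of the two symmetric groups. For $\Sigma\subset\Gamma$, let $\rank\Sigma$ be the dimension of the vector space which it spans. For general $\Gamma$, it follows that $\rank\Sigma$ depends only on $|\Sigma\cap\Gamma_0|$ and $|\Sigma\cap\Gamma_1|$.

Take $\Sigma=\Gamma\cap\Pi_j$. It misses some point $y$, say in $\Gamma_i$. For $z\in\Sigma\cap\Gamma_i$, exchanging $z$ with $y$ shows that $\rank\Sigma=\rank(\Sigma\setminus z)+1$. So every point of $\Sigma\cap\Gamma_i$ is independent of the rest of $\Sigma$, and
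\[\rank\Sigma=\rank(\Sigma\cap\Gamma_0)+\rank(\Sigma\cap\Gamma_1).\]
Adding these equations for $j=1,2$ gives
\[d+1=r+2\geq\rank\Gamma_0+\rank\Gamma_1=h^0(H)+h^0(H')-4=d+\delta(s)-2.\]
This contradicts $\delta(s)\geq4$ and proves the claim.

So $\Gamma$ lies on a rational normal curve. As $|\Gamma|>2r$, this curve is the intersection of the quadrics through $\Gamma$. These are the restrictions of the quadrics through $Y$. Thus the common zero locus of the quadrics through $Y$ meets a general $\PS^r$ in a rational normal curve. It therefore has a single irreducible component of dimension at least two. This component is a threefold of degree $r$ and contains $Y$.
\end{proof}

\begin{prop}\label{prop:quadrics}
Let $d\geq4$. Suppose that $\Pic_\infty$ contains no hyperelliptic, trigonal or quintic class, and that the boundary component is neither $\B_2$ nor $\B_3$. Then $Y$ is projectively normal and its ideal is generated by quadrics.
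\end{prop}

\begin{proof}
Proposition \ref{prop:normal} gives projective normality. If quadrics do not suffice, take $T$ as in Lemma \ref{lem:threefold}. By \cite{EH87}, $T$ is a rational normal scroll whose vertex has dimension at most one, or $d=5$ and $T$ is the cone over the Veronese surface.

Let $T$ be a scroll, and let $\rho$ be the restriction to $Y$ of its ruling by planes. A component on which $\rho$ is constant is a plane. The map $\rho$ is defined at the general point of the double curve, unless that curve is a line and is the vertex of $T$. By Lemma \ref{lem:caseC}, the double curve is a line only in case (C4) with $M$ big. Projection from it is then given on $W$ by the base point free system $|M|$, so its image is a surface. Projection from a vertex line maps $T$ to a curve, so the double curve is not the vertex.

A general plane of the ruling is not contained in $Y$, which is cut out by quadrics and cubics. So the general fiber of $\rho$ has degree $1\leq n\leq3$. Proposition \ref{prop:pencil} now gives a hyperelliptic or trigonal class, after doubling if $n=1$. This is a contradiction.

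Let $T$ be the cone over the Veronese surface, with vertex $v$. Let $\gamma$ be the degree of the projection $\rho\colon Y\dashrightarrow\PS^2$, summed over the components. Then $10=4\gamma+\operatorname{mult}_vY$. The multiplicity is at most 3, so $\gamma=\operatorname{mult}_vY=2$. Let $G$ be the class of the net without fixed components which defines $\rho$ on $W$. A general hyperplane misses $v$, so $2G\cdot H=H^2$. If $Y$ is reducible, the same holds on $W'$. We claim that $\rho$ induces a morphism $W\cup_EW'\to\PS^2$.

If $Y$ is irreducible, then $\gamma\leq G^2\leq25/10$. So $G^2=\gamma=2$, and the net has no base points. In case (C), $\rho|_E$ factors through $g$, and the morphism extends over $W'$ through its ruling. In case (B), $G\cdot E$ is even, so it vanishes by \eqref{eq:Hodge}, and we extend by a constant.

If $Y$ is reducible, then both components have even degree. By the degree formula for the projection of each component, both have even multiplicity at $v$. So $v$ lies on only one of them and is a Du Val point. The maximal ideal of a Du Val point becomes invertible on the resolution \cite{Art66}, and the claim follows again.

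The pullback of $\cO_{\PS^2}(1)$ to $X_0$ has square 2 and degree 5. It is a quintic class, a contradiction.
\end{proof}

\section{The Exceptional Components}\label{sect:exceptions}

It remains to show that the conditions of Theorem \ref{thm:embedding} are necessary.

\begin{lemma}\label{lem:exceptions}
Over $\B_1$, no stable limit has $\cO_Y(1)$ very ample. Over $\B_2$ and $\B_3$, no stable limit is embedded by $\cO_Y(1)$ as an intersection of quadrics.
\end{lemma}

\begin{proof}
Let $Y$ come from a nef model $(X,L)$, and assume that $\cO_Y(1)$ is very ample. Take a sweep as in Remark \ref{rk:long}. Its profile is that of the boundary component, by Section \ref{sect:classification}, and its domain contains $m+1$ integers. So $m=0$ for $\B_1$ and $\B_3$, and $m\leq1$ for $\B_2$. When $m=0$, the short model has the same stable model as $X$, so $Y=Y_s$ for an integer $s$. We normalize the profiles as in Table \ref{tab:exceptions}. We use that every pencil of degree two on a smooth plane cubic is cut out by the lines through a point $p$ of the cubic.

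\emph{The component $\B_1$.} Here $Y$ is $(\PS^2,\cO(2))$ folded by $g$. Let $p$ correspond to $g$. A general line through $p$ maps birationally onto a curve of degree two in $Y$, and two of its points are identified. This is impossible, since an irreducible conic is smooth.

\emph{The component $\B_3$.} Here $Y$ is the union of $(\PS^2,\cO(2))$ and a quartic scroll. The ruling of the scroll cuts a pencil of degree two on $E$. A general member of this pencil lies on a line of the ruling, and on a line of $\PS^2$, which is a conic in $Y$. The conic and its secant line form a plane cubic. Every quadric through $Y$ contains the plane of this cubic, but $Y$ contains no plane.

\emph{The component $\B_2$.} If $Y=Y_{-1}$, then its resolution is a conic bundle polarized by $4f'+E$, and $E$ is contracted. A general fiber has degree two, and its two points on $E$ are identified. This is impossible as before.

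If $Y=Y_0$, then $Y$ is $(\F_1,-K)$ folded by $g$. Contract $\F_1$ to $\PS^2$ and let $p$ correspond to $g$. A general line through $p$ gives a singular irreducible curve of degree at most three in $Y$. This must be a plane cubic, and again $Y$ contains no plane.

Finally let $m=1$. By Remark \ref{rk:long}, after reversing the chain if necessary, $L$ is trivial on $V_0$ and equals $4f'$ on $V_N$. So $V_0$ maps to a point $v\in Y$, and $E_N$ maps onto a curve through the double cover $g$. The middle component with $m_j=1$ is the only one on which $L$ can be big, so it maps birationally onto $Y$. Its fiber over a general $z\in E$ maps to a line joining $v$ to the image of $z$. The two points of a general fiber of $g$ thus give two distinct lines through the same two points, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By Theorem \ref{thm:SB} and Lemma \ref{lem:short}, the degeneration has a sweep, and no base change is needed for this. Suppose that the conditions of (a) or (b) hold. Then the limit chosen in Lemma \ref{lem:choice} has the required properties, by Propositions \ref{prop:normal} and \ref{prop:quadrics}. It has at most two components, and its homogeneous coordinate ring is the Gorenstein ring $R$.

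Conversely, let $Y$ be a stable limit as in (a) or (b), coming from a nef model $(X,L)$. By Lemma \ref{lem:exceptions}, the boundary component is not one of those excluded. Suppose that $\Pic_\infty$ contains a class of an excluded kind. It is the class of a line bundle $F_0$ on $X_0$, and its intersection matrix with $h$ is nondegenerate. By Lemma \ref{lem:smoothing} there is a Kulikov model $\widetilde X$ with central fiber $X_0$, on which $L|_{X_0}$ and $F_0$ extend to bundles $\widetilde L$ and $\widetilde F$.

The sections of the powers of $L|_{X_0}$ extend to $\widetilde X$, by the vanishing in Theorem \ref{thm:SB}. So $\widetilde L$ is relatively semiample, and its stable model has central fiber $Y$. Very ampleness passes from $Y$ to the nearby fibers. So does the property that the section ring is generated in degree one with quadratic relations. But the nearby K3 surfaces carry the class of $\widetilde F$, which contradicts Saint-Donat's criterion.
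\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:components}]
Over each component take a Tyurin degeneration with $\Pic_\infty=\Z h$. This lattice contains no class of the three kinds, so Theorem \ref{thm:embedding} gives the first two statements. An arithmetically Gorenstein surface of codimension two is a complete intersection, and in degree 6 it has type $(2,3)$. In degree 8, a projectively normal stable limit lies on exactly $21-18=3$ independent quadrics. So the limits in Theorem \ref{thm:embedding}(b) are precisely the slc complete intersections of type $(2,2,2)$, and they occur over all components except $\B_2$ and $\B_3$. The numbers of components are given by Theorem \ref{thm:models} and Table \ref{tab:profiles}.
\end{proof}

\end{document}
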